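\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Ke}{\mathcal K^n_e}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Uniqueness in the even $L_p$ chord Minkowski problem]
{Uniqueness in the even $L_p$ chord Minkowski problem for fractional exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $L_p$ chord Minkowski problem asks which measures are $L_p$ chord measures of convex bodies, and whether the measure determines the body. For $0<q<1$ the $q$-th chord integral is a fractional perimeter. We prove, in every dimension, that it satisfies the $L_p$ Brunn--Minkowski inequality on origin-symmetric convex bodies for all $p\ge p_0$, where $p_0<1$ is explicit. This gives uniqueness in the even $L_p$ chord Minkowski problem for $p_0<p<1$ and arbitrary measures. Both the inequality and uniqueness fail for $p<1-q$, and in particular in the logarithmic case. In each dimension, $p_0$ has the optimal order as $q\to1$, and $1-p_0$ has the optimal order as $q\to0$.
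\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in $\R^n$, $n\ge2$, and let $q>0$. The $q$-th chord integral of $K$ is
\[
I_q(K)=\int_{\mathcal L^n}|K\cap l|^q\dd l,
\]
where $\mathcal L^n$ is the space of lines and its invariant measure is normalized so that $I_1$ is the volume $V$. As $q\to0$ one obtains a multiple of the surface area. For $q>1$ the chord integral is a Riesz energy. For $0<q<1$ it is a multiple of the fractional perimeter
\[
P_s(K)=\int_K\int_{\R^n\setminus K}\frac{\mathrm dx\dd y}{|x-y|^{n+s}},\qquad s=1-q .
\]

Lutwak, Xi, Yang and Zhang \cite{LXYZ} differentiated $I_q$ and obtained the chord measure $F_q(K,\cdot)$ on $\Sn$. If the origin is interior to $K$ and $h_K$ is the support function, the $L_p$ chord measure is given by $\mathrm dF_{p,q}(K,\cdot)=h_K^{1-p}\dd F_q(K,\cdot)$. The $L_p$ chord Minkowski problem concerns existence and uniqueness for the equation
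\begin{equation}\label{problem}
F_{p,q}(K,\cdot)=\mu .
\end{equation}
For $q=1$ this is the $L_p$ Minkowski problem of Lutwak \cite{Lutwak}. If $\mu$ has a density $f$, then up to a constant factor \eqref{problem} is the nonlocal Monge--Amp\`ere equation
\[
\widetilde V_{q-1}(K,\overline\nabla h)\,\det(\nabla^2h+hI)=fh^{p-1}\quad\text{on }\Sn ,
\]
where $\overline\nabla h$ is the boundary point with the given normal. For $0<q<1$ the dual quermassintegral $\widetilde V_{q-1}$ is a multiple of the fractional mean curvature of $\partial K$.

Much is known about existence. The case $p=1$ was settled in \cite{LXYZ}. Xi, Yang, Zhang and Zhao \cite{XYZZ} treated $p>1$, and $0<p<1$ for even measures. Guo, Xi and Zhao \cite{GXZ} studied $0\le p<1$ without symmetry. Negative exponents were considered by Li \cite{Li1} and by Hu, Huang, Lu and Wang \cite{HHLW}. Chen, Li and Li \cite{CLL} reached the super-critical range $p<-n-q+1$ for $3<q<n+1$.

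Uniqueness depends on inequalities of Brunn--Minkowski type, and these are very recent. The Brunn--Minkowski inequality for $I_q$ was proved by Li, Wan and Zhang \cite{LWZ} for $q\in[1,n+2]\cup\{n+3\}$, and by Liu, Lu and Sun \cite{LLS2} in a range containing $0<q\le n+3$. It governs the case $p\ge1$. For $p<1$ uniqueness fails in general even for the volume, and the natural class is that of origin-symmetric bodies. In this class the $L_p$ inequality for the volume was established for $p$ close to $1$ by Kolesnikov and Milman \cite{KM} and Chen, Huang, Li and Liu \cite{CHLL}. The case $p=0$, conjectured by B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}, was proved in the preprint \cite{OpenAI}. From it Liu, Lu and Sun \cite{LLS1} deduced the logarithmic inequality for $I_q$, and uniqueness in the even chord log-Minkowski problem, when $1<q<n+1$.

Their argument writes $I_q(K)$ as a positive mixture of log-concave integrals over $K\times K$. For $q<1$ the integration is over $K\times(\R^n\setminus K)$, and the argument does not apply. Moreover, for the surface area the $L_p$ inequality fails for every $p<1$ \cite{PS}. To our knowledge, the literature contains no $L_p$ Brunn--Minkowski inequality and no uniqueness theorem with $0<q<1$ and $p<1$. In this paper we prove both, for every such $q$ and in every dimension.

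Let $\Ke$ be the class of origin-symmetric convex bodies, and put
\begin{equation}\label{p0}
p_0=p_0(n,q)=1-\frac{q}{1-q+(4n+1)^{1-q}} .
\end{equation}
Note that $1-q<p_0<1$ for $0<q<1$. Our main results are as follows.

\begin{theorem}\label{A}
Let $n\ge2$, $0<q<1$ and $p_0<p<1$. If $K,L\in\Ke$ and $F_{p,q}(K,\cdot)=F_{p,q}(L,\cdot)$, then $K=L$.
\end{theorem}

No regularity is assumed. Together with the existence theorem of \cite{XYZZ}, this shows that $K\mapsto F_{p,q}(K,\cdot)$ is a bijection from $\Ke$ onto the set of finite even Borel measures not concentrated on a great subsphere.

Theorem \ref{A} follows from a strengthening of the Brunn--Minkowski inequality for fractional perimeters. We write $(1-t)\cdot K+_pt\cdot L$ for the Wulff shape of $((1-t)h_K^p+th_L^p)^{1/p}$, with the geometric mean when $p=0$.

\begin{theorem}\label{B}
Let $n\ge2$, $0<q<1$ and $p\ge p_0$. Then for all $K,L\in\Ke$ and $0<t<1$,
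\begin{equation}\label{BM}
I_q\big((1-t)\cdot K+_pt\cdot L\big)^{\frac p{n+q-1}}\ge(1-t)I_q(K)^{\frac p{n+q-1}}+tI_q(L)^{\frac p{n+q-1}} .
\end{equation}
If $p>p_0$, equality holds if and only if $K$ and $L$ are dilates.
\end{theorem}

In contrast with the case $1<q<n+1$, a positive lower bound for $p$ is necessary.

\begin{theorem}\label{C}
Let $n\ge2$, $0<q<1$ and $p<1-q$. Then there are $K,L\in\Ke$ with
\[
I_q\big(\tfrac12\cdot K+_p\tfrac12\cdot L\big)<I_q(K)=I_q(L),
\]
and there are two distinct origin-symmetric polytopes with the same measure $F_{p,q}$.
\end{theorem}

In particular, uniqueness fails in the even chord log-Minkowski problem for every $q\in(0,1)$. Examples of non-uniqueness with $p<0$ were given earlier by Li \cite{Li2}.

Let $p_*$ be the infimum of the exponents for which \eqref{BM} holds on $\Ke$. Theorems \ref{B} and \ref{C} give $1-q\le p_*\le p_0$, and hence
\[
1\le\frac{p_*}{1-q}\le2+\log(4n+1),\qquad\quad\frac1{4n+2}\le\frac{1-p_*}{q}\le1 .
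\]
Thus the threshold tends linearly to $0$, the value for the volume, as $q\to1$. It tends linearly to $1$, the value for the surface area, as $q\to0$. We expect that $p_*=1-q$, but we do not prove this. Our results leave \eqref{BM} undecided for $1-q\le p<p_0$.

Let us describe the proof of Theorem \ref{B}. The chord integral is the average over $u\in\Sn$ of a functional $Z_u$ which depends only on the lengths of the chords parallel to $u$. We need to bound a weighted $L^2$ norm of a deformation by the second variation of $Z_u$, where the weight is the chord length to the power $q-1$. There are three difficulties.
\begin{itemize}
\item The weight is large on short chords and is not log-concave. Using a Knothe map, we show that the second variation of $Z_u$ dominates the logarithmic Brunn--Minkowski deficits of $K$ and of the truncations of its Steiner symmetral.
\item The Steiner symmetral records how chords are stretched, but not how they slide. By the symmetry of $K$ the sliding is an odd function. We control it on short chords by a trace inequality on the level sets of the chord length.
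\item The resulting estimate requires a normalization of the deformation which depends on $u$, so it cannot be integrated in $u$ directly. Any two directions have a common normalization, and Helly's theorem on the line then gives one for all directions.
\end{itemize}
The first step is related to the planar argument in \cite{LLS2}, where the Hessian of the chord integral is compared with that of the area. No novelty is claimed for the case $p=1$, which is due to \cite{LLS2}, or for the reduction to two directions. To pass from the second variation to \eqref{BM} we use polytopes, following an idea of Putterman \cite{Putterman}.

Section 2 contains notation and the results that we quote. In Section 3 we estimate the second variation of $Z_u$. In Section 4 we integrate over directions and prove \eqref{BM} for $p=p_0$. The three theorems are proved in Section 5.

\section{Preliminaries}

Throughout the paper,
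\[
0<q<1,\qquad s=1-q,\qquad N=n+q-1 .
\]
We refer to \cite{Schneider} for standard facts on convex bodies. The surface area measure of $K$ is $S_K$, its Gauss map is $\nu_K$, and $\omega_n$ is the volume of the unit ball. Support functions and their variations are extended to $\R^n$ with degree of homogeneity one. A convex body is called \emph{smooth} if its boundary is $C^\infty$ and has positive Gauss curvature. For a symmetric matrix $A$ we write $A[\xi]=A\xi\cdot\xi$.

Let $\Omega\subset\Sn$ be closed and not contained in a closed hemisphere. The Wulff shape of a positive function $g\in C(\Omega)$ is
\[
[g]=\{x\in\R^n:\ x\cdot v\le g(v)\text{ for all }v\in\Omega\}.
\]
The measure $S_{[g]}$ is concentrated on $\{v\in\Omega:h_{[g]}(v)=g(v)\}$. Every $K\in\Ke$ is the Wulff shape of the restriction of $h_K$ to the support of $S_K$.

Let $X_K(z,u)=|K\cap(z+\R u)|$. For $u\in\Sn$ define a functional $Z_u$ and a measure $F^u(K,\cdot)$ by
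\[
Z_u(K)=\int_{K|u^\perp}X_K(x,u)^q\dd x,\qquad
F^u(K,E)=q\int_{\nu_K^{-1}(E)}X_K(z,u)^{-s}\dd\mathcal H^{n-1}(z).
\]
We use $F^u$ only for smooth bodies. The chord measure of any convex body is
\[
F_q(K,E)=\frac{2q}{\omega_n}\int_{\nu_K^{-1}(E)}\widetilde V_{q-1}(K,z)\dd\mathcal H^{n-1}(z),
\]
where $\widetilde V_{q-1}(K,z)=\frac1{2n}\int_{\Sn}X_K(z,u)^{-s}\dd u$ for almost every $z\in\partial K$; see \cite{LXYZ}. Therefore
\begin{equation}\label{average}
I_q(K)=\frac1{n\omega_n}\int_{\Sn}Z_u(K)\dd u,\qquad
F_q(K,\cdot)=\frac1{n\omega_n}\int_{\Sn}F^u(K,\cdot)\dd u .
\end{equation}
The finite measure $F_q(K,\cdot)$ has the same null sets as $S_K$, and $\int h_K\dd F_q(K,\cdot)=NI_q(K)$. The functionals $I_q$ and $Z_u$ are homogeneous of degree $N$ and strictly increasing under inclusion. Consequently they are continuous on $\Ke$.

We shall use the following two results.

\begin{theorem}[{\cite[Theorem 5.5]{LXYZ}, \cite[Theorem 2.2]{XYZZ}}]\label{variation}
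Let $g_t=g+t\dot g+o(t)$ uniformly on $\Omega$, where $g_t\in C(\Omega)$ is positive and $\dot g\in C(\Omega)$. Then
\[
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}I_q([g_t])=\int_\Omega\dot g\dd F_q([g],\cdot).
\]
Moreover, $F_q(K,\cdot)$ is weakly continuous with respect to the convex body $K$.
\end{theorem}

\begin{theorem}[Logarithmic Brunn--Minkowski inequality, \cite{OpenAI}]\label{logBM}
For all $K,L\in\Ke$,
\[
V\big(\big[\sqrt{h_Kh_L}\,\big]\big)\ge\sqrt{V(K)V(L)} .
\]
\end{theorem}

Theorem \ref{logBM} enters only through the next lemma.

\begin{lemma}\label{local}
Let $C_t\in\Ke$ for small $|t|$, with $C:=C_0\supset\frac12(C_t+C_{-t})$. Suppose that for each $v$ in a Borel set $E\subset\Sn$ the function $t\mapsto h_{C_t}(v)$ has a derivative $\dot h(v)$ at $0$. Then $V(C)\ge\sqrt{V(C_t)V(C_{-t})}$, and
\[
\liminf_{t\to0}\frac2{t^2}\Big(V(C)-\sqrt{V(C_t)V(C_{-t})}\Big)\ge\int_E\frac{\dot h^2}{h_C}\dd S_C .
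\]
\end{lemma}

\begin{proof}
Let $\chi=\frac12(h_{C_t}-h_{C_{-t}})$ and $W=\big[\sqrt{h_{C_t}h_{C_{-t}}}\,\big]$. Then
\[
h_W\le\sqrt{h_C^2-\chi^2}\le h_C-\frac{\chi^2}{2h_C}.
\]
By Theorem \ref{logBM} and Minkowski's first inequality,
\[
\frac{\sqrt{V(C_t)V(C_{-t})}}{V(C)}\le\frac{V(W)}{V(C)}\le\Big(\frac1{nV(C)}\int h_W\dd S_C\Big)^n
\le\exp\Big(-\frac1{2V(C)}\int\frac{\chi^2}{h_C}\dd S_C\Big).
\]
Since $\chi/t\to\dot h$ on $E$, the result follows from Fatou's lemma.
\end{proof}

Let $\mathrm S_uK$ denote the Steiner symmetral of $K$ with respect to $u^\perp$, and let $\rho_{\mathrm S_uK}$ be its radial function. Integrating along chords, and then in polar coordinates, we get
\begin{equation}\label{polar}
Z_u(K)=q\int_{\mathrm S_uK}|2z\cdot u|^{-s}\dd z=\frac qN\int_{\Sn}\rho_{\mathrm S_uK}(v)^N\,|2v\cdot u|^{-s}\dd v .
\end{equation}
The next lemma allows us to differentiate under the integral signs in \eqref{polar} and in the first formula of \eqref{average}.

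\begin{lemma}\label{smooth}
Let $K\in\Ke$ be smooth, let $\varphi\in C^\infty(\Sn)$, and let $h_{K_t}=h_K+t\varphi$ for small $|t|$. Then $\rho_{\mathrm S_uK_t}(v)$ is a smooth function of $(t,u,v)$.
\end{lemma}

\begin{proof}
After a rotation, which locally depends smoothly on $u$, we may take $u=e_n$ and consider a smooth family of bodies with a parameter $\tau$. Write points as $(x,y)\in\R^{n-1}\times\R$, and let $\ell(\tau,x)$ be the chord length. Away from $\{y=0\}$ the symmetral is bounded by the smooth graphs $y=\pm\ell/2$.

Near a point where a vertical line touches the body, the Morse lemma with parameters gives a smooth substitution $y=Y(\tau,x,\eta)$, with $Y_\eta>0$, after which the body is $\{\eta^2\le b(\tau,x)\}$ with $\nabla_xb\ne0$. Then $\ell=Y(\tau,x,\sqrt b)-Y(\tau,x,-\sqrt b)$. A smooth even function of $\eta$ is a smooth function of $\eta^2$, so $\ell^2=b\,b_1$ with $b_1$ smooth and positive. Thus the symmetral is locally $\{4y^2\le b\,b_1\}$, and its boundary is a smooth family of hypersurfaces. Rays from the origin cross it transversally, and the implicit function theorem applies.
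\end{proof}

\section{Estimates for the second variation in one direction}

In this section $K\in\Ke$ is smooth, $h=h_K$, the function $\varphi\in C^\infty(\Sn)$ is even, and $h_{K_t}=h+t\varphi$ for small $|t|$. For a two-dimensional subspace $\Pi$ and a convex body $L$, set
\[
G_\Pi(L)=\int_{\Pi^\perp}\mathcal H^2\big(L\cap(\Pi+x')\big)^q\dd x' .
\]
When $n=2$ this means $G_\Pi(L)=V(L)^q$. The functional $G_\Pi$ is increasing under inclusion and homogeneous of degree $n-2+2q>0$.

\begin{theorem}\label{directional}
Suppose that $\log G_\Pi(K_t)-\log G_\Pi(K_{-t})=o(t)$ along some sequence $t\downarrow0$. Then for every unit vector $u\in\Pi$,
\begin{equation}\label{dir}
-\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}Z_u(K_t)\ge(1-p_0)\int_{\Sn}\frac{\varphi^2}h\dd F^u(K,\cdot).
\end{equation}
\end{theorem}

We first fix the notation. Choose orthonormal coordinates $(x,y)=(x',x_{n-1},y)$ in which $u=e_n$ and $\Pi=\operatorname{span}(e_{n-1},e_n)$. Write
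\[
K_t=\{(x,y):\ -f_-(t,x)\le y\le f_+(t,x)\},\qquad\ell=f_++f_- .
\]
Unless $t$ is displayed, all functions are evaluated at $t=0$ on $D=\operatorname{int}(K|u^\perp)$. The function $\ell$ is even and strictly concave, and it vanishes on $\partial D$. By homogeneity we may assume that $\max\ell=\ell(0)=1$. Put
\[
\phi_\pm=\partial_tf_\pm,\qquad h_\pm=f_\pm-x\cdot\nabla f_\pm,\qquad A_\pm=-\nabla^2f_\pm>0,
\]
and let $H=h_++h_-$ and $A=A_++A_-$. Then $\nabla h_\pm=A_\pm x$, and concavity gives $h_\pm\ge f_\pm(0)=\frac12$.

The vectors $(-\nabla f_\pm,\pm1)$ are outer normals, and $h_\pm=h(-\nabla f_\pm,\pm1)$. Since $f_\pm(t,x)=\min_\xi\{h_{K_t}(\xi,\pm1)-\xi\cdot x\}$, we have $\partial_tf_\pm=\varphi(-\nabla f_\pm,\pm1)$ for all small $t$. Differentiating this identity in $x$ and in $t$, we obtain
\begin{equation}\label{ftt}
\partial_t^2f_\pm=-A_\pm^{-1}[\nabla\phi_\pm].
\end{equation}

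We split the deformation into a stretching part $\zeta$ and a sliding part $\psi$:
\[
\zeta=\frac{\phi_++\phi_-}H,\qquad\phi_\pm=\zeta h_\pm\pm\psi .
\]
Since $f_-(t,x)=f_+(t,-x)$, the function $\zeta$ is even and $\psi$ is odd. Moreover,
\begin{equation}\label{Sigma}
\Sigma:=\frac{\phi_+^2}{h_+}+\frac{\phi_-^2}{h_-}=H\zeta^2+\Big(\frac1{h_+}+\frac1{h_-}\Big)\psi^2\le H\zeta^2+4\psi^2 .
\end{equation}
Integration over the two graphs gives
\begin{equation}\label{graphs}
\int_{\Sn}\frac{\varphi^2}h\dd S_K=\int_D\Sigma\dd x,\qquad
\int_{\Sn}\frac{\varphi^2}h\dd F^u(K,\cdot)=q\int_D\ell^{-s}\,\Sigma\dd x .
\end{equation}

\begin{lemma}\label{formulas}
We have
\begin{equation}\label{first}
\int h\dd F^u(K,\cdot)=NZ_u(K),\qquad\int\varphi\dd F^u(K,\cdot)=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}Z_u(K_t),
\end{equation}
and
\begin{equation}\label{energy}
\int_DA^{-1}[\nabla\psi]\dd x\le-\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}V(K_t)+(n-1)\int_DH\zeta^2\dd x .
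\end{equation}
\end{lemma}

\begin{proof}
Let $R(t,x)>0$ be the number for which $R\cdot(x,\ell(0,x)/2)\in\partial(\mathrm S_uK_t)$, that is,
\[
\ell(t,Rx)=R\,\ell(0,x).
\]
It is a quotient of radial functions, so its $t$-derivatives are bounded by Lemma \ref{smooth}. The measure $\rho_{\mathrm S_uK}^n\dd v$ corresponds to $\frac12H\dd x$ on each of the two graphs bounding $\mathrm S_uK$. By \eqref{polar},
\begin{equation}\label{RN}
V(K_t)=\frac1n\int_DR^nH\dd x,\qquad Z_u(K_t)=\frac qN\int_DR^N\ell^{-s}H\dd x .
\end{equation}
Differentiate the equation for $R$ at $t=0$. The first derivative gives $\partial_tR=\zeta$, and \eqref{first} follows from \eqref{RN}. The second derivative and \eqref{ftt} give
\[
H\,\partial_t^2R=\sum_\pm\Big(\partial_t^2f_\pm+2\zeta\,x\cdot\nabla\phi_\pm-\zeta^2A_\pm[x]\Big)=-\sum_\pm A_\pm^{-1}[\xi_\pm],
\]
where $\xi_\pm=\nabla\phi_\pm-\zeta\nabla h_\pm$. Hence
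\[
\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}V(K_t)=\int_D\Big((n-1)H\zeta^2-\sum_\pm A_\pm^{-1}[\xi_\pm]\Big)\dd x .
\]
Since $H\nabla\zeta=\xi_++\xi_-$, we have
\[
\nabla\psi=\xi_+-h_+\nabla\zeta=\frac{h_-}H\,\xi_+-\frac{h_+}H\,\xi_- .
\]
The formula $A^{-1}[\xi]=\sup_w(2\xi\cdot w-A[w])$ shows that $A^{-1}[\xi+\xi']\le A_+^{-1}[\xi]+A_-^{-1}[\xi']$. As $0<h_\pm<H$, we conclude that $A^{-1}[\nabla\psi]\le\sum_\pm A_\pm^{-1}[\xi_\pm]$. This proves \eqref{energy}.
\end{proof}

The next lemma is a trace inequality of Brascamp--Lieb type. Its proof uses a Neumann problem, as in Reilly's method; compare \cite{KM}.

\begin{lemma}\label{trace}
For every $0<r<1$,
\[
\mathcal T(r):=\int_{\{\ell=r\}}\frac{\psi^2}{|\nabla\ell|}\dd\mathcal H^{n-2}\le\int_DA^{-1}[\nabla\psi]\dd x .
\]
\end{lemma}

\begin{proof}
The set $D_r=\{\ell>r\}$ is a smooth symmetric convex domain, compactly contained in $D$, with outer normal $-\nabla\ell/|\nabla\ell|$. The function $\psi/|\nabla\ell|$ is odd, so its integral over $\partial D_r$ vanishes. Hence there is a harmonic function $U\in C^\infty(\overline{D_r})$ with $\nabla U\cdot\nabla\ell=\psi$ on $\partial D_r$. The divergence theorem gives $\int_{D_r}\nabla\psi\cdot\nabla U=-\mathcal T(r)$. Two integrations by parts give
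\[
\int_{D_r}A[\nabla U]=\mathcal T(r)+\frac12\int_{D_r}\nabla\ell\cdot\nabla|\nabla U|^2
=\mathcal T(r)-\int_{D_r}(\ell-r)|\nabla^2U|^2\le\mathcal T(r).
\]
By the Cauchy--Schwarz inequality, $\mathcal T(r)^2\le\mathcal T(r)\int_{D_r}A^{-1}[\nabla\psi]$.
\end{proof}

We now compare $Z_u$ with volumes. Fix a small $t>0$, and define $\delta$ and $\Lambda$ by
\[
e^{2\delta}=\frac{G_\Pi(K_t)}{G_\Pi(K_{-t})},\qquad
q\Lambda=Z_u(K)-\frac{e^{-\delta}Z_u(K_t)+e^{\delta}Z_u(K_{-t})}2 .
\]
For $0<r\le\infty$ let
\[
C^r_t=\mathrm S_uK_t\cap\{|y|\le r/2\},\qquad\Delta_r=V(C_0^r)-\sqrt{V(C^r_t)V(C^r_{-t})} .
\]
Then $V(C^r_t)=\int\min\{\ell(t,x),r\}\dd x$, and $V(C_t^\infty)=V(K_t)$.

\begin{lemma}\label{knothe}
We have $\Delta_\infty\le\Lambda$. Moreover, for every $0<r_0<1$,
\begin{equation}\label{compare}
qr_0^{-s}\Delta_\infty+qs\int_0^{r_0}\Delta_r\,r^{-1-s}\dd r\le\big(qr_0^{-s}+sr_0^q+s\big)\Lambda .
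\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1}: the transport maps.
Let $\sigma_\pm(x')$ be the area of $K_{\pm t}\cap(\Pi+x')$. On the interior of $K_{\pm t}|u^\perp$ consider the probability density
\[
m_\pm(x)=\frac{\ell(\pm t,x)\,\sigma_\pm(x')^{-s}}{G_\Pi(K_{\pm t})} .
\]
Its marginal in $x'$ is a multiple of $\sigma_\pm^q$, which is log-concave. The conditional density of $x_{n-1}$ is $\ell(\pm t,\cdot)/\sigma_\pm$. Hence all the successive conditional densities are positive and continuous inside their supports.

Let $T_\pm$ be the Knothe map \cite{Knothe} which sends Lebesgue measure on $(0,1)^{n-1}$ to $m_\pm\dd x$. Its $i$-th component depends only on the first $i$ variables, and is $C^1$ with positive derivative in the $i$-th one. Let $J_\pm$ be the product of these $n-1$ derivatives, and let $j_\pm$ be the last of them. With $\ell_\pm=\ell(\pm t,T_\pm)$, we have $J_\pm=1/m_\pm(T_\pm)$ and $j_\pm=\sigma_\pm(T_\pm)/\ell_\pm$. Therefore
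\begin{equation}\label{jac}
\ell_\pm^{\,q}J_\pm=G_\Pi(K_{\pm t})\,j_\pm^{\,s}.
\end{equation}

Let $\bar T=\frac12(T_++T_-)$, and let $\bar J$ be the product of its diagonal derivatives. Put
\[
\alpha=\frac{\ell_++\ell_-}2,\qquad\beta=\sqrt{\ell_+\ell_-},\qquad J=\sqrt{J_+J_-},\qquad
e^{2a}=\frac{j_+}{j_-},\qquad\lambda=\frac12\Big|\log\frac{\ell_+}{\ell_-}\Big| .
\]
Integrals of these functions are taken over $(0,1)^{n-1}$. By the arithmetic-geometric mean inequality, $\bar J\ge J\cosh a$. Since $K=\frac12(K_t+K_{-t})$, the map $\bar T$ takes values in $D$, and $\beta\le\alpha\le\ell(\bar T)\le1$. Substituting one variable at a time, we find $|\{\ell>r\}|\ge\int_{\{\alpha>r\}}\bar J$. Thus
\begin{equation}\label{eta}
\eta(r):=|\{\ell>r\}|-\int_{\{\beta>r\}}\bar J\ \ge\int_{\{\beta\le r<\alpha\}}\bar J\ \ge0 .
\end{equation}

\textbf{Step 2}: lower bounds for $\Lambda$.
By \eqref{jac}, $\ell_\pm^{\,q}J_\pm=\beta^qJe^{\pm(sa+\delta)}$. Convexity gives $\cosh(sa)\le q+s\cosh a$, and so
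\[
\frac{e^{-\delta}Z_u(K_t)+e^{\delta}Z_u(K_{-t})}2=\int\beta^qJ\cosh(sa)\le\int\beta^q(qJ+s\bar J).
\]
Since $Z_u(K)-\int\beta^q\bar J=q\int_0^1r^{-s}\eta(r)\dd r$, we obtain
\begin{equation}\label{Lambda}
\Lambda\ge\int_0^1r^{-s}\eta(r)\dd r+\int\beta^q(\bar J-J).
\end{equation}
Both integrands are nonnegative. Let $\Gamma$ be an absolutely continuous function on $[0,1]$ with $0\le\Gamma(r)\le Mr^q$ and $0\le\Gamma'(r)\le Mr^{-s}$. Then \eqref{Lambda} implies
\begin{equation}\label{Gamma}
\int_D\Gamma(\ell)\dd x-\int\Gamma(\beta)J=\int_0^1\Gamma'(r)\eta(r)\dd r+\int\Gamma(\beta)(\bar J-J)\le M\Lambda .
\end{equation}
Next, $\alpha=\beta\cosh\lambda$, and $(\cosh\lambda)^q\ge\cosh(q\lambda)\ge1+q^2\lambda^2/2$ because $\log\cosh$ is convex. Hence \eqref{eta} and \eqref{Lambda} also imply
\begin{equation}\label{lambda2}
\Lambda\ge\frac1q\int(\alpha^q-\beta^q)J\ge\frac q2\int\lambda^2\beta^qJ .
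\end{equation}

\textbf{Step 3}: comparison with volumes.
Let $\beta_r=\sqrt{\min\{\ell_+,r\}\min\{\ell_-,r\}}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Delta_r\le\int_D\min\{\ell,r\}\dd x-\int\beta_rJ .
\end{equation}
Since $\beta_\infty=\beta$, the choice $\Gamma(r)=r$, $M=1$ in \eqref{Gamma} gives $\Delta_\infty\le\Lambda$.

Now take
\[
\Gamma(\tau)=qr_0^{-s}\tau+qs\int_0^{r_0}\min\{\tau,r\}\,r^{-1-s}\dd r=
\begin{cases}\tau^q,&\tau\le r_0,\\ sr_0^q+qr_0^{-s}\tau,&\tau\ge r_0.\end{cases}
\]
This function is concave, and $\Gamma(\tau)/\tau^q$ is nondecreasing. So $\tau\Gamma'(\tau)\le\Gamma(\tau)\le M\tau^q$ on $(0,1]$, with $M=\Gamma(1)=qr_0^{-s}+sr_0^q$. By \eqref{CS} and \eqref{Gamma}, the left side of \eqref{compare} is at most
\[
M\Lambda+qs\int\Big(\int_0^{r_0}\big(\min\{\beta,r\}-\beta_r\big)r^{-1-s}\dd r\Big)J .
\]
Write $r=\beta e^v$. The difference $\min\{\beta,r\}-\beta_r$ vanishes for $|v|\ge\lambda$. For $|v|<\lambda$ it equals $\beta\min\{1,e^v\}\big(1-e^{-(\lambda-|v|)/2}\big)$. Since $\min\{1,e^v\}e^{-sv}\le1$, the inner integral is at most
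\[
\beta^q\int_{-\lambda}^\lambda\frac{\lambda-|v|}2\dd v=\frac{\lambda^2\beta^q}2 .
\]
By \eqref{lambda2}, the second term is therefore at most $s\Lambda$. This proves \eqref{compare}.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{directional}]
Let $qQ$ denote the left side of \eqref{dir}. Let $t\downarrow0$ along the given sequence. Then $\delta=o(t)$ and $Z_u(K_t)-Z_u(K_{-t})=O(t)$, so
\[
\Lambda=\tfrac12t^2Q+o(t^2).
\]

Lemma \ref{local} for the family $K_t$, together with \eqref{graphs}, gives
\begin{equation}\label{lim1}
\lim_{t\to0}\frac{2\Delta_\infty}{t^2}=-V''+\frac{(V')^2}{V(K)}\ge\int_D\Sigma\dd x,
\end{equation}
where $V'$ and $V''$ are the derivatives of $V(K_t)$ at $0$.

We also apply Lemma \ref{local} to the family $C^r_t$, $0<r<1$. It satisfies $C_0^r\supset\frac12(C^r_t+C^r_{-t})$, because $\ell$ is jointly concave in $(t,x)$. Let $x\in D$ with $\ell(x)<r$, and let $v=(-\frac12\nabla\ell(x),\pm1)$. For small $t$, the point of $\mathrm S_uK_t$ with outer normal $v$ lies in $\{|y|<r/2\}$. Hence $h_{C^r_t}(v)$ has value $\frac12H(x)$ and derivative $\frac12\partial_t\ell(x)=\frac12H(x)\zeta(x)$ at $t=0$. Summing over the two graphs, we get
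\begin{equation}\label{lim2}
\Delta_r\ge0,\qquad\liminf_{t\to0}\frac{2\Delta_r}{t^2}\ge\int_{\{\ell<r\}}H\zeta^2\dd x .
\end{equation}

Insert \eqref{lim1} and \eqref{lim2} into \eqref{compare}. Fatou's lemma and Fubini's theorem yield
\begin{equation}\label{even}
qr_0^{-s}\int_D\Sigma\dd x+q\int_D\big(\ell^{-s}-r_0^{-s}\big)_+H\zeta^2\dd x\le\big(qr_0^{-s}+sr_0^q+s\big)Q .
\end{equation}

It remains to estimate the sliding of the short chords. From $\Delta_\infty\le\Lambda$ and \eqref{lim1} we have $-V''\le Q$ and $\int_DH\zeta^2\le\int_D\Sigma\le Q$. Thus Lemmas \ref{formulas} and \ref{trace} give $\mathcal T(r)\le nQ$ for all $0<r<1$. By the coarea formula,
\begin{equation}\label{odd}
q\int_D\big(\ell^{-s}-r_0^{-s}\big)_+\psi^2\dd x=q\int_0^{r_0}\big(r^{-s}-r_0^{-s}\big)\mathcal T(r)\dd r\le nsr_0^qQ .
\end{equation}

Finally, $\ell^{-s}\le r_0^{-s}+(\ell^{-s}-r_0^{-s})_+$. Combining \eqref{Sigma}, \eqref{even} and \eqref{odd}, we arrive at
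\[
q\int_D\ell^{-s}\,\Sigma\dd x\le\big(qr_0^{-s}+(4n+1)sr_0^q+s\big)Q .
\]
For $r_0=1/(4n+1)$ the constant is $(4n+1)^s+s=q/(1-p_0)$. By \eqref{graphs}, this is \eqref{dir}.
\end{proof}

\section{Concavity properties of the chord integral}

We first remove the normalization from Theorem \ref{directional} by averaging over $u$. For $K\in\Ke$ and $\varphi\in C(\Sn)$, set
\[
\Theta(K,\varphi)=\frac{N-p_0}{NI_q(K)}\Big(\int\varphi\dd F_q(K,\cdot)\Big)^2-(1-p_0)\int\frac{\varphi^2}{h_K}\dd F_q(K,\cdot).
\]
By Theorem \ref{variation}, $\Theta$ is jointly continuous.

\begin{lemma}\label{helly}
Let $K\in\Ke$ be smooth, let $\varphi\in C^\infty(\Sn)$ be even, and let $h_{K_t}=h_K+t\varphi$. Then
\[
\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}I_q(K_t)\le\Theta(K,\varphi).
\]
\end{lemma}

\begin{proof}
Write $h=h_K$. For $c\in\R$, the body with support function $h+t(\varphi-ch)$ is $K^c_t=(1-ct)K_{t/(1-ct)}$. Define
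\[
B_u(c)=-\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}Z_u(K_t^c)-(1-p_0)\int\frac{(\varphi-ch)^2}h\dd F^u(K,\cdot).
\]
Let $Z_u'$ and $Z_u''$ be the derivatives of $Z_u(K_t)$ at $0$. By homogeneity and \eqref{first},
\begin{equation}\label{Bu}
B_u(c)=-Z_u''-(1-p_0)\int\frac{\varphi^2}h\dd F^u(K,\cdot)+(N-p_0)\big(2cZ_u'-Nc^2Z_u(K)\big).
\end{equation}
This is a strictly concave quadratic polynomial in $c$. Hence $\mathcal J_u=\{c:B_u(c)\ge0\}$ is a compact interval or is empty.

We claim that $\mathcal J_{u_1}\cap\mathcal J_{u_2}\ne\emptyset$ for any $u_1,u_2\in\Sn$. Choose a two-dimensional subspace $\Pi$ containing both vectors. Since $G_\Pi$ is increasing and homogeneous, $\log G_\Pi(K_t)$ is Lipschitz near $t=0$. Consequently
\[
\log G_\Pi(K^c_t)=\log G_\Pi(K_t)-(n-2+2q)ct+O(t^2).
\]
Also, the quotient $\big(\log G_\Pi(K_t)-\log G_\Pi(K_{-t})\big)/(2t)$ converges along some sequence $t\downarrow0$. Choose $c$ so that the limit equals $(n-2+2q)c$. Then Theorem \ref{directional} applies to $\varphi-ch$ and to both directions. Thus $c\in\mathcal J_{u_1}\cap\mathcal J_{u_2}$.

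Compact intervals which meet pairwise have a common point. So there is a number $c$ with $B_u(c)\ge0$ for all $u$. Integrating \eqref{Bu} and using \eqref{average}, we obtain
\[
\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}I_q(K_t)+(1-p_0)\int\frac{\varphi^2}h\dd F_q(K,\cdot)
\le(N-p_0)\Big(2c\int\varphi\dd F_q(K,\cdot)-Nc^2I_q(K)\Big).
\]
The maximum of the right side over $c$ is the first term of $\Theta(K,\varphi)$.
\end{proof}

\begin{lemma}\label{global}
Inequality \eqref{BM} holds for $p=p_0$.
\end{lemma}

\begin{proof}
We write $p=p_0$ in this proof.

\textbf{Step 1}: bodies which are not smooth.
Let $L_\tau\in\Ke$, $|\tau|\le\tau_0$, be any family with $h_{L_\tau}=h_{L_0}+\tau\varphi$. We claim that for $0<\tau\le\tau_0$,
\begin{equation}\label{second}
I_q(L_\tau)+I_q(L_{-\tau})-2I_q(L_0)\le\int_{-\tau}^\tau(\tau-|r|)\,\Theta(L_r,\varphi)\dd r .
\end{equation}
If $L_{\pm\tau_0}$ are smooth, then so is every $L_r$, and \eqref{second} follows from Lemma \ref{helly}. In general we approximate $L_{\pm\tau_0}$ by smooth origin-symmetric bodies and use the continuity of $I_q$ and $\Theta$. Note that the right side of \eqref{second} is $\tau^2\Theta(L_0,\varphi)+o(\tau^2)$.

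\textbf{Step 2}: polytopes.
Let $v_1,\dots,v_k$ be pairwise non-parallel unit vectors spanning $\R^n$. For $g\in(0,\infty)^k$ let
\[
P(g)=\{x:\ |x\cdot v_i|\le g_i,\ 1\le i\le k\},\qquad\mathcal I(g)=I_q(P(g)).
\]
By Theorem \ref{variation}, $\mathcal I$ is of class $C^1$, and
\begin{equation}\label{partial}
\partial_i\mathcal I(g)=F_q\big(P(g),\{v_i,-v_i\}\big).
\end{equation}
Given $a,b\in(0,\infty)^k$, let $g_i(t)=((1-t)a_i^p+tb_i^p)^{1/p}$ and $\Phi(t)=\mathcal I(g(t))$. We show that $\Phi^{p/N}$ is concave on $[0,1]$.

Call $g$ generic if, for every $x\in\R^n$, the vectors $v_i$ with $|x\cdot v_i|=g_i$ are linearly independent. The non-generic $g$ lie in a finite union of hyperplanes of $\R^k$. By continuity we may assume that $a$ lies in none of them. Since $g(t)$ is analytic on a neighbourhood of $[0,1]$, it is then generic for all but finitely many $t$.

Fix $t\in(0,1)$ such that $g=g(t)$ is generic. Then $P(g)$ is simple, and each constraint either defines a pair of facets or is strict on all of $P(g)$. For small $|\tau|$, the polytopes $L_\tau=P(g+\tau\dot g)$ therefore have the same normal fan, and their vertices are affine in $\tau$. Hence $h_{L_\tau}=h_{L_0}+\tau\varphi$ for some $\varphi\in C(\Sn)$. At every facet normal $\pm v_i$ we have $h_{L_0}=g_i$ and $\varphi=\dot g_i$. Since $\ddot g_i=(1-p)\dot g_i^2/g_i$, formula \eqref{partial} gives
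\[
\Phi(t\pm\tau)=I_q(L_{\pm\tau})+\frac{1-p}2\,\tau^2\int\frac{\varphi^2}{h_{L_0}}\dd F_q(L_0,\cdot)+o(\tau^2).
\]
Combining this with Step 1, we find
\[
\limsup_{\tau\to0}\frac{\Phi(t+\tau)+\Phi(t-\tau)-2\Phi(t)}{\tau^2}\le\Big(1-\frac pN\Big)\frac{\Phi'(t)^2}{\Phi(t)} .
\]
Equivalently, the upper symmetric second derivative of $\Phi^{p/N}$ at $t$ is nonpositive. It follows that $\Phi^{p/N}$ is concave on each interval between the exceptional values of $t$. As it is of class $C^1$, it is concave on $[0,1]$.

\textbf{Step 3}: general bodies.
Let $v_1,v_2,\dots$ be pairwise non-parallel and dense in $\Sn$, and take $a_i=h_K(v_i)$ and $b_i=h_L(v_i)$. For every $t\in[0,1]$, the polytopes $P(g(t))$ decrease to $(1-t)\cdot K+_pt\cdot L$ as $k\to\infty$. Thus \eqref{BM} follows from Step 2.
\end{proof}

\section{Proof of Theorems \ref{A}, \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}]
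Differentiate \eqref{BM} with $p=p_0$ at $t=0$, using Lemma \ref{global} and Theorem \ref{variation}. This gives the case $p=p_0$ of the inequality
\begin{equation}\label{Mink}
\frac1{NI_q(K)}\int_{\Sn}\Big(\frac{h_L}{h_K}\Big)^ph_K\dd F_q(K,\cdot)\ge\Big(\frac{I_q(L)}{I_q(K)}\Big)^{p/N},\qquad K,L\in\Ke .
\end{equation}
The left side is an average with respect to a probability measure. By Jensen's inequality, \eqref{Mink} holds for all $p\ge p_0$.

Suppose that equality holds in \eqref{Mink} for some $p>p_0$. Then $h_L/h_K$ equals a constant $c$ on the support of $F_q(K,\cdot)$, which is the support of $S_K$. Moreover $I_q(L)=c^NI_q(K)$. The first property gives $L\subset cK$, and the second then forces $L=cK$.

Now let $W=(1-t)\cdot K+_pt\cdot L$. Then $h_W^p=(1-t)h_K^p+th_L^p$ almost everywhere with respect to $F_q(W,\cdot)$. Applying \eqref{Mink} to the pairs $(W,K)$ and $(W,L)$, we get
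\[
1\ge(1-t)\Big(\frac{I_q(K)}{I_q(W)}\Big)^{p/N}+t\Big(\frac{I_q(L)}{I_q(W)}\Big)^{p/N},
\]
which is \eqref{BM}. If $p>p_0$ and equality holds, then $K$ and $L$ are both dilates of $W$. Conversely, dilates give equality by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By assumption,
\[
\int h_L^p\dd F_{p,q}(K,\cdot)=\int h_L^p\dd F_{p,q}(L,\cdot)=NI_q(L).
\]
So the left side of \eqref{Mink} equals $I_q(L)/I_q(K)$. Since $p<1<N$, it follows that $I_q(L)\ge I_q(K)$. Exchanging $K$ and $L$ gives $I_q(L)=I_q(K)$. Therefore equality holds in \eqref{Mink}, and $L$ is a dilate of $K$ with the same chord integral. Hence $L=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For $a,b>0$ consider the parallelepiped
\[
M_{a,b}=\{x:\ |x_1+x_n|\le a,\ |x_1-x_n|\le b,\ |x_i|\le1\text{ for }2\le i\le n-1\}.
\]
If $a\le b$, its chords in the direction $e_n$ have length $\min\{2a,\,a+b-2|x_1|\}$. Hence
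\[
Z_{e_n}(M_{a,b})=2^{n-2+q}\Big(a^qb+\frac s{1+q}\,a^{1+q}\Big).
\]
Let $a(t)=(1-pt)^{1/p}$ and $b(t)=(1+pt)^{1/p}$, with $a(t)=e^{-t}$ and $b(t)=e^t$ if $p=0$. Then $\dot a=-a^{1-p}$ and $\dot b=b^{1-p}$. For small $t>0$ and $\theta=a/b<1$,
\[
\frac{\mathrm d}{\mathrm dt}Z_{e_n}(M_{a,b})=2^{n-2+q}a^qb^{1-p}\big(1-q\theta^{-p}-s\theta^{1-p}\big).
\]
The last factor vanishes at $\theta=1$, and its derivative there is $p-s<0$. So it is positive for $\theta$ slightly below $1$. We fix a small $t_1>0$ with $Z_{e_n}(M_{a(t_1),b(t_1)})>Z_{e_n}(M_{1,1})$.

Let $T_\varepsilon=\operatorname{diag}(1,\dots,1,\varepsilon)$. For any $M\in\Ke$, the formula $Z_u(M)=\int_MX_M(z,u)^{-s}\dd z$ gives
\[
Z_u(T_\varepsilon M)=\varepsilon\,|T_\varepsilon^{-1}u|^s\,Z_v(M),\qquad v=\frac{T_\varepsilon^{-1}u}{|T_\varepsilon^{-1}u|}.
\]
The function $v\mapsto Z_v(M)$ is even and continuous. By dominated convergence,
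\[
\lim_{\varepsilon\to0}\varepsilon^{-q}I_q(T_\varepsilon M)=\frac{Z_{e_n}(M)}{n\omega_n}\int_{\Sn}|u_n|^s\dd u .
\]
We can therefore fix $\varepsilon>0$ such that
\begin{equation}\label{violation}
I_q(T_\varepsilon M_{a(t_1),b(t_1)})>I_q(T_\varepsilon M_{1,1}).
\end{equation}
Let $K=T_\varepsilon M_{a(t_1),b(t_1)}$, and let $L=T_\varepsilon M_{b(t_1),a(t_1)}$ be its mirror image in $e_n^\perp$. The $p$-mean of $a(t_1)$ and $b(t_1)$ is $1$, so $\frac12\cdot K+_p\frac12\cdot L\subset T_\varepsilon M_{1,1}$. With \eqref{violation}, this proves the first assertion.

For the second assertion, let
\[
P_{a,b,c}=T_\varepsilon M_{a,b}\cap\{|x_1|\le c\},\qquad\mathcal I(a,b,c)=I_q(P_{a,b,c}).
\]
Put $\kappa=(1+\varepsilon^{-2})^{1/2}$ and $v_\pm=(e_1\pm\varepsilon^{-1}e_n)/\kappa$. By \eqref{partial}, the function
\[
\Psi=a^{1-p}\partial_a\mathcal I-b^{1-p}\partial_b\mathcal I
=2\kappa^{-p}\Big(F_{p,q}\big(P_{a,b,c},\{v_+\}\big)-F_{p,q}\big(P_{a,b,c},\{v_-\}\big)\Big)
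\]
is continuous in $(a,b,c)$.

For large $c$ the constraint $|x_1|\le c$ is inactive, and $\frac{\mathrm d}{\mathrm dt}\mathcal I(a(t),b(t),c)=-\Psi$. By \eqref{violation} and the mean value theorem, there are $a<b$ with $\Psi(a,b,c)<0$ for large $c$. Fix these $a$ and $b$.

For every $c>0$ the vector $v_+$ is a facet normal, since the point $\varepsilon ae_n$ satisfies all the other constraints strictly. If $2c<b-a$, then $|x_1-x_n/\varepsilon|\le a+2c<b$ on $P_{a,b,c}$. In that case $v_-$ is not a facet normal, and $\Psi>0$. Hence $\Psi(a,b,c)=0$ for some $c>0$.

For the corresponding polytope $P=P_{a,b,c}$, the measure $F_{p,q}(P,\cdot)$ gives the same positive mass to $v_+$ and $v_-$. In particular both are facet normals, and
\[
h_P(v_+)=a/\kappa\ne b/\kappa=h_P(v_-).
\]
The reflection in $e_n^\perp$ exchanges $\pm v_+$ with $\pm v_-$ and fixes all the other facet normals. It therefore preserves the even measure $F_{p,q}(P,\cdot)$, but it does not preserve $P$. Thus $P$ and its mirror image are distinct origin-symmetric polytopes with the same $L_p$ chord measure.
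\end{proof}

\end{document}
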